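\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\ls}{lsib}
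\DeclareMathOperator{\wid}{wid}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}

\title{Deformations of Weyl arrangements and boxed forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernardi expressed the coboundary polynomial of every integer deformation of the braid arrangement as a signed count of boxed trees, and asked for an extension to other root systems. We extend this theorem to every integer deformation of every Weyl arrangement. In types $B$, $C$ and $D$ we also obtain a universal generating function formula, in which a series of boxed trees is multiplied by two boundary factors. Both results apply to a larger class of invariants, which includes the face numbers.

We then determine how far such formulas can go. Consider the symmetric families of arrangements with hyperplanes $x_i=g(x_j)$ and $x_i=c$, where $g$ lies in a finitely generated group $G$ of affine maps of the line. If $G$ is virtually cyclic, the generating function of regions is always algebraic. For every other $G$, there is a family for which it is not even differentially algebraic.
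\end{abstract}

\maketitle

\section{Introduction}
This article is about counting formulas for the hyperplane arrangements attached to a root system. Let $\Phi$ be a crystallographic root system, seen as a set of linear forms on a real vector space $V$. We call \emph{deformation of type $\Phi$} any finite set of hyperplanes
$$H_{\al,s}=\{x\in V~|~\al(x)=s\},\qquad \al\in\Phi,\ s\in\ZZ.$$
For a finite set $S$ of integers, we write $\mA_{\Phi,S}$ for the deformation obtained by taking all positive roots $\al$ and all $s\in S$. The sets $\{0\}$, $\{-1,0,1\}$, $\{0,1\}$ and $\{1\}$ give the Weyl, Catalan, Shi and Linial arrangements.

In type $A$, one theorem covers all deformations. Following work of Stanley, Postnikov, Athanasiadis and Ardila \cite{PS,Ath96,Ard}, Bernardi \cite[Theorems 5.2 and 6.3]{Ber} proved that the generating function of their coboundary polynomials (equivalently, Tutte polynomials) is
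\begin{equation}\label{eq:intro-A}
U^{-q},\qquad\text{where}\quad U=1-\Ga(U).
\end{equation}
Here $U$ is a signed generating function of \emph{boxed trees}, and $\Ga$ is the generating function of a single box. The cancellations in the resulting formula for regions were studied by Bisain and Hanson \cite{BH}. Goregaokar and Lin \cite{GL} gave a geometric proof of that formula, and faces were treated in \cite{Ber25} under a transitivity assumption.

Bernardi asked whether his results extend to other root systems \cite[Section 9.3]{Ber}. The formulas available in the literature for these concern special families. Characteristic polynomials are known for extended Catalan, Shi and Linial arrangements \cite{Ath99,Ath04,Yos}, and for various deformations defined by intervals or by deleting hyperplanes from the Shi arrangement \cite{ATY,MN,CLW}. Coboundary polynomials are known for the classical Weyl arrangements \cite{Ard}. Deshpande and Menon \cite{DM} adapted Bernardi's bijective method to the classical Catalan arrangements and to some threshold arrangements. Zhang \cite{Zha} related characteristic polynomials in type $B$ to the levels of regions. Our goal is to extend the counting theorem of \cite{Ber} to all types, with no assumption on the deformation.

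The paper has two parts. In the first part (Sections \ref{sec:def} to \ref{sec:proofs}) we define \emph{boxed forests} for an arbitrary root system, and we express the coboundary polynomial of every deformation as a signed count of them (Theorem \ref{thm:forests}). In type $A$ this is Bernardi's theorem. We then consider arbitrary families of arrangements with hyperplanes $x_i\pm x_j=s$ and $2x_i=s$. For these we prove (Theorem \ref{thm:GF}) that \eqref{eq:intro-A} becomes
\begin{equation}\label{eq:intro-BCD}
\frac{M_0(U)\,M_1(U)}{1+\Ga'(U)}\;U^{-(q+1)/2},\qquad\text{where}\quad U=1-\Ga(U).
\end{equation}
The series $M_0$ and $M_1$ count boxes placed against a mirror at an integer and at a half-integer point. Both theorems hold for every multiplicative weight on flats, so they also count faces.

\begin{example}\label{exp:intro}
Let $r_n$ be the number of regions of the arrangement $x_i\pm x_j\in\{0,\pm2,\pm3\}$, $1\leq i<j\leq n$. This set of offsets is not an interval, and is not transitive in the sense of \cite{Ber}. With $U=1+2tU^4-4t^2U^5$, we get
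$$\sum_{n\geq 0}r_n\frac{t^n}{n!}=\frac{(1-tU^2-2tU^3+2t^2U^3)(1-2tU^2-2tU^3+4t^2U^4)}{1-8tU^3+20t^2U^4}.$$
Thus $r_2=36$, $r_3=1608$ and $r_4=94464$.
\end{example}

In the second part (Section \ref{sec:range}) we look beyond root systems. The equations above have the form $x_i=g(x_j)$, with $g$ in the infinite dihedral group, and for symmetric families \eqref{eq:intro-BCD} implies that the generating function of regions is algebraic. We replace the dihedral group by any finitely generated group $G$ of affine maps. We prove that algebraicity holds for all families if and only if $G$ is virtually cyclic, and that otherwise even differential algebraicity fails (Theorem \ref{thm:range}). Section \ref{sec:conclusion} contains two open questions.

\section{Definitions and known results}\label{sec:def}
We write $\NN=\{0,1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. The coefficient of $X^j$ in a series $F$ is denoted by $[X^j]F$.

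\subsection{Arrangements and weights.}
Let $\mA$ be a finite arrangement of affine hyperplanes in a real vector space $V$ of dimension $n$. We denote by $r_\mA$ its number of regions and by $\chi_\mA$ its characteristic polynomial, so that $r_\mA=(-1)^n\chi_\mA(-1)$ by \cite{Zas}. A \emph{flat} is a nonempty intersection of hyperplanes of $\mA$, including $V$ itself. For a flat $Y$, let $\mA_Y$ be the set of hyperplanes containing $Y$, and let $\mA^Y$ be the arrangement induced on $Y$.

Let $K$ be a commutative $\QQ$-algebra. A \emph{weight} $\om$ assigns an element of $K$ to each finite set $\mB$ of hyperplanes with nonempty intersection. We require that $\om(\mB)$ depend only on the matroid of the normal vectors, that $\om$ be multiplicative under direct sums, and that $\om(\emptyset)=1$. We set
$$P^\om_\mA(q)=\sum_{Y\text{ flat}}\om(\mA_Y)\,\chi_{\mA^Y}(q).$$
There are three main examples.
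\begin{itemize}
\item For $\om(\mB)=y^{|\mB|}$, we get the \emph{coboundary polynomial} $P_\mA(q,y)$.
\item For the weight $\delta$ which vanishes on all nonempty sets, we get $\chi_\mA(q)$.
\item For $\om(\mB)=(-z)^{\rank(\mB)}$, the coefficient of $z^j$ in $(-1)^nP^\om_\mA(-1)$ is the number of faces of codimension $j$.
\end{itemize}

Suppose that the hyperplanes of $\mA$ are given by equations $\al(x)=s$, where $s\in\ZZ$ and $\al$ takes integer values on a full-rank lattice $L\subset V$. For $x\in L/qL$, let $\mA_x$ be the set of hyperplanes whose equation holds at $x$ modulo $q$. If $q$ is a large prime, then each $\mA_x$ is of the form $\mA_Y$, and exactly $\chi_{\mA^Y}(q)$ points correspond to a given flat $Y$. This is the finite field method \cite{Ath96,Ard}. Hence, for all large primes $q$,
\begin{equation}\label{eq:ff}
P^\om_\mA(q)=\sum_{x\in L/qL}\om(\mA_x).
\end{equation}

\subsection{Root systems and alcoves.}
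Since $P^\om$ is multiplicative under products of arrangements, we may assume that $\Phi$ is irreducible. We also assume that $\Phi$ is reduced, because a deformation of type $BC_n$ is a deformation of type $C_n$. Let $\al_1,\ldots,\al_n$ be the simple roots, and let $-\al_0$ be the highest root. The \emph{marks} are the positive integers $c_0=1,c_1,\ldots,c_n$ such that $\sum_ic_i\al_i=0$. Their sum is the Coxeter number $h$. We let $L=\{x\in V~|~\al(x)\in\ZZ\text{ for all }\al\in\Phi\}$.

A \emph{frame} is an image $\De$ of the set $\{\al_0,\ldots,\al_n\}$ under an element of the Weyl group. The roots of a frame inherit marks $c_\al$, which are the coefficients of the unique primitive positive relation among them. Every proper subset of $\De$ is linearly independent, and the image of $\{\al_1,\ldots,\al_n\}$ is a basis of the lattice dual to $L$.

The \emph{alcoves} are the connected components of the complement of all the hyperplanes $H_{\al,s}$. We use two standard facts; see \cite[Chapter 4]{Hum} and \cite[Section 1.2]{Mac}.
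\begin{itemize}
\item[(A1)] The alcoves are the sets $\{x~|~\al(x)>e_\al\text{ for all }\al\in\De\}$, where $\De$ is a frame and $e\in\ZZ^\De$ satisfies $\sum_\al c_\al e_\al=-1$. The pair $(\De,e)$ is determined by the alcove.
\item[(A2)] If $\be\in\Phi$, $f\in\ZZ$, and $\be>f$ on this alcove, then $(\be,f)$ is a linear combination of the pairs $(\al,e_\al)$ with coefficients in $\NN$.
\end{itemize}

\subsection{Bernardi's theorem.}\label{sec:known}
Let $\mA$ be an arrangement in $\RR^n$ with hyperplanes $x_i-x_j=s$, $s\in\ZZ$, and let $m$ be the largest value of $|s|$. Consider plane trees in which each \emph{node} (non-leaf vertex) is labeled and has $m+1$ children. The \emph{cadet} of a node $u$ is its rightmost child $v$ which is a node, if there is one. Let $\ls(v)$ be the number of siblings to the left of $v$. The edge from $u$ to its cadet $v$ is \emph{admissible} if $\ls(v)>0$ or $u<v$.

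A \emph{boxed tree} is a tree with a set $J$ of admissible edges; the boxes are the classes of nodes connected by $J$. Each edge of $J$ gives an equation $x_v-x_u=\ls(v)$. The \emph{energy} is the number of hyperplanes of $\mA$ whose equation follows from these. Then \cite[Theorem 5.2]{Ber} is equivalent to the statement that, for all such $\mA$ and all $k\geq1$,
\begin{equation}\label{eq:Bernardi}
P_\mA(-k,y)=\sum(-1)^{n-|J|}\,y^{\mathrm{energy}},
\end{equation}
where the sum is over $k$-tuples of boxed trees whose nodes, taken together, are labeled by $[n]$.

\section{Coboundary polynomials and boxed forests}\label{sec:forests}
In this section $\mA$ is a deformation of type $\Phi$, and $m\in\NN$ is such that $|s|\leq m$ for all $H_{\al,s}\in\mA$. We say that a pair $(\al,d)\in\Phi\times\ZZ$ is \emph{admissible} if $d>0$, or if $d=0$ and $\al$ is a negative root.

\begin{definition}
Let $k\geq1$. A \emph{$k$-forest} is a pair $(\De,d)$, where $\De$ is a frame and $d\in\ZZ^\De$ satisfies
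$$d_\al\leq m\ \text{ for all }\al\in\De,\qquad \sum_{\al\in\De}c_\al d_\al=-k.$$
A \emph{boxed $k$-forest} is a triple $(\De,d,J)$, where $(\De,d)$ is a $k$-forest, $J\subseteq\De$, and $(\al,d_\al)$ is admissible for all $\al\in J$. The finite set of boxed $k$-forests is denoted by $\mU_k$.

We denote by $\mA(J,d)$ the set of hyperplanes $H_{\be,s}\in\mA$ such that $(\be,s)$ is a linear combination of the pairs $(\al,d_\al)$, $\al\in J$, with coefficients in $\NN$.
\end{definition}

Since $k>0$, the set $J$ is a proper subset of $\De$. Hence the equations $\al(x)=d_\al$, $\al\in J$, have a solution, and this solution lies on all the hyperplanes of $\mA(J,d)$.

\begin{thm}\label{thm:forests}
Let $\Phi$ be an irreducible root system of rank $n$, let $\mA$ be any deformation of type $\Phi$, and let $\om$ be a weight. For every positive integer $k$ coprime to the marks,
\begin{equation}\label{eq:forests}
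P^\om_\mA(-k)=\sum_{(\De,d,J)\in\mU_k}(-1)^{n-|J|}\,\om(\mA(J,d)).
\end{equation}
In particular,
$$r_\mA=\sum_{(\De,d,J)\in\mU_1,\ \mA(J,d)=\emptyset}(-1)^{|J|}.$$
\end{thm}

The proof is given in Section \ref{sec:proofs}. Infinitely many values of $k$ are allowed, so \eqref{eq:forests} determines $P^\om_\mA$. The proof also interprets the other values of $k$. The right-hand side of \eqref{eq:ff} is a quasi-polynomial in $q$ for $q>mh$, and for every $k\geq 1$ the right-hand side of \eqref{eq:forests} is its value at $-k$.

\begin{example}[Type $A$]
The frames of $A_{n-1}$ are the sets $\{x_{v_{i+1}}-x_{v_i}\}_{i\in\ZZ/n\ZZ}$, where $(v_i)$ is a cyclic ordering of $[n]$. All marks are $1$. Given a $k$-forest, write the cyclic word in which each letter $v_i$ is followed by $m-d_i$ leaves. It has $mn+k$ leaves. By the cycle lemma \cite[Section 5.3]{EC2}, it is in a unique way a cyclic concatenation of $k$ trees, each read in prefix order from right to left.

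We have $d_i\geq0$ exactly when $v_{i+1}$ is the cadet of $v_i$, and then $d_i=\ls(v_{i+1})$. So a boxed $k$-forest is a $k$-tuple of boxed trees up to rotation, and $|\mA(J,d)|$ is its energy. Passing from dimension $n-1$ to dimension $n$ multiplies $P_\mA(-k,y)$ by $-k$, and \eqref{eq:forests} becomes \eqref{eq:Bernardi}.
\end{example}

\begin{example}[Type $C$]
Write $x_{-v}=-x_v$. The frames of $C_n$ are the sets
$$\{2x_{v_1},\ x_{v_2}-x_{v_1},\ \ldots,\ x_{v_n}-x_{v_{n-1}},\ -2x_{v_n}\},$$
with marks $1,2,\ldots,2,1$. Here $(v_1,\ldots,v_n)$ is a signed permutation, defined up to replacing it by $(-v_n,\ldots,-v_1)$. In a $1$-forest exactly one of $d_0,d_n$ is even, and we choose the representative for which it is $d_0$. Then
$$\lfloor (m-d_0)/2\rfloor,\ m-d_1,\ \ldots,\ m-d_{n-1},\ \lfloor (m-d_n)/2\rfloor$$
are arbitrary elements of $\NN$ with sum $mn$. Insert these numbers of leaves before, between and after the letters $v_i$, and append a marked leaf. The cycle lemma identifies the $1$-forests with the $(m+1)$-ary trees having signed labels and a marked leaf. So the number of regions of any deformation of type $B$, $C$ or $D$ is a signed count of such trees with boxes.
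\end{example}

\section{Generating functions}\label{sec:GF}
In this section we consider the classical types in all dimensions at once.

\subsection{A universal formula for the classical types.}
As in \cite{Ber}, we allow $N$ kinds of coordinates, so that every single arrangement is a member of a family. For $\nn=(n_1,\ldots,n_N)\in\NN^N$, let $I(\nn)=\{(a,i)~|~a\in[N],\ i\in[n_a]\}$, ordered lexicographically. We say that $(a,i)$ has \emph{kind} $a$. We write $\bt^\nn=\prod_a t_a^{n_a}$, $\nn!=\prod_a n_a!$ and $|\nn|=\sum_a n_a$.

A \emph{classical family} is given by finite sets of integers $S_{a,b}$ and $S'_{a,b}$ for $1\leq a\leq b\leq N$, and $S''_a$ for $a\in[N]$. Its member $\mA(\nn)$ is the arrangement in $\RR^{I(\nn)}$ with hyperplanes
$$x_u-x_v=s\ \ (s\in S_{a,b}),\qquad x_u+x_v=s\ \ (s\in S'_{a,b}),\qquad 2x_u=s\ \ (s\in S''_a),$$
where $u$ has kind $a$, $v$ has kind $b$, and $u<v$. We fix $m\in\NN$ such that $|s|\leq m$ for all these integers $s$. For a weight $\om$, we let
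$$P^\om(q,\bt)=\sum_{\nn\in\NN^N}P^\om_{\mA(\nn)}(q)\frac{\bt^\nn}{\nn!},\qquad
R(\bt)=\sum_{\nn\in\NN^N}r_{\mA(\nn)}\frac{\bt^\nn}{\nn!}=P^\delta(-1,-\bt).$$

\begin{definition}
Let $x\in\RR^{I(\nn)}$ with $\nn\neq0$. Its \emph{positions} $p_1\leq\cdots\leq p_\ell$ are the absolute values of its coordinates. Suppose that $p_{i+1}-p_i\leq m$ for all $i<\ell$.
\begin{itemize}
\item We call $x$ a \emph{bulk configuration} if its coordinates are integers and $p_1=m+1$. Its \emph{width} is then $\wid(x)=p_\ell$.
\item For $\eps\in\{0,1\}$, we call $x$ an \emph{$\eps$-mirror configuration} if its coordinates are in $\ZZ+\eps/2$ and $p_1\leq m/2$. Its \emph{width} is then $\wid(x)=\lceil p_\ell+m/2\rceil$.
\end{itemize}
We write $\om(x)$ for the weight of the set of hyperplanes of $\mA(\nn)$ containing $x$.
\end{definition}

Summing over configurations of all sizes $\nn$, we define three series in $K[X][[\bt]]$:
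$$\Ga(X,\bt)=\sum_{x\text{ bulk}}\om(x)X^{\wid(x)}\frac{\bt^\nn}{\nn!},\qquad
M_\eps(X,\bt)=1+\sum_{x\ \eps\text{-mirror}}\om(x)X^{\wid(x)}\frac{\bt^\nn}{\nn!}.$$
Since $\Ga(X,0)=0$, there is a unique series $U\in K[[\bt]]$ satisfying $U=1-\Ga(U,\bt)$.

\begin{thm}\label{thm:GF}
For every classical family and every weight $\om$,
\begin{equation}\label{eq:GF}
P^\om(q,\bt)=\frac{M_0(U,\bt)\,M_1(U,\bt)}{1+\partial_X\Ga(U,\bt)}\;U^{-(q+1)/2}.
\end{equation}
\end{thm}

The proof is given in Section \ref{sec:proofs}.

\begin{example}
Let $N=1$, $m=0$, $S=S'=\{0\}$ and $\om(\mB)=y^{|\mB|}$. Let $F=\sum_ny^{\binom n2}(2t)^n/n!$. Then $\Ga=X(F-1)$, $U=1/F$ and $M_1=1$, so $P^\om=M_0F^{(q-1)/2}$. We have $M_0=\sum_n y^{n^2}t^n/n!$ in type $B$, and $M_0=\sum_n y^{n(n-1)}t^n/n!$ in type $D$. These are Ardila's formulas \cite{Ard}.
\end{example}

\begin{example}
Let $N=1$, $m=3$, $S=S'=\{0,\pm2,\pm3\}$, $S''=\emptyset$ and $\om=\delta$. A configuration of nonzero weight has either one position, or two positions at distance $1$ whose sum is not in $S$. Hence $\Ga=2tX^4+4t^2X^5$, and
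$$M_0=1+tX^2+2tX^3+2t^2X^3,\qquad M_1=1+2tX^2+2tX^3+4t^2X^4.$$
This gives Example \ref{exp:intro}.
\end{example}

\subsection{Algebraicity, and the link with type $A$.}
\begin{cor}\label{cor:algebraic}
Suppose that $0\in S_{a,a}$ and $S_{a,a}=-S_{a,a}$ for all $a\in[N]$, and let $\om=\delta$. Then $U$ is algebraic over $\QQ(\bt)$, and $R(\bt)$ is a rational function of $\bt$ and $U(-\bt)$.
\end{cor}

\begin{proof}
In a configuration of nonzero weight, the coordinates of each kind are distinct, and permuting them does not change the weight. So $\Ga$, $M_0$ and $M_1$ are ordinary generating functions of unlabeled configurations. Encode such a configuration by a word with one letter for each occupied position. The letter records the distance to the previous occupied position (to $0$ for the first letter), and the set of pairs (kind, sign) found there. The alphabet is finite.

An equation of the family prescribes a difference or a sum of two positions, possibly equal. The first case concerns at most $m+1$ consecutive letters, and the second concerns only the first $m+1$ letters. So the words obtained form a regular language. Each letter has positive degree in $\bt$. Hence $\Ga$, $M_0$ and $M_1$ are rational in $X$ and $\bt$, with denominators equal to $1$ at $\bt=0$. Now $U$ is a root of the nonzero rational function $1-X-\Ga$, and we conclude by \eqref{eq:GF}.
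\end{proof}

The arrangements $\mA_{\Phi,S}$ of types $B$, $C$ and $D$ form the classical families with $N=1$, $S'=S$, and $S''=2S$, $S$ and $\emptyset$ respectively. Let $U_S(y,t)$ be the series $U$ of \eqref{eq:intro-A} for the arrangements $x_i-x_j\in S$, $i<j$. The generating function of their regions is $R_S(t)=U_S(0,-t)$.

\begin{cor}\label{cor:typeA}
For the arrangements $\mA_{\Phi,S}$ of type $B$, $C$ or $D$, and the weight $y^{|\mB|}$, we have $U=U_S(y,2t)$. In particular, if $0\in S$ and $S=-S$, then the generating function of regions in each of these types is a rational function of $t$ and $R_S(2t)$.
\end{cor}

\begin{proof}
The series $U=P^\om(-3,t)/P^\om(-1,t)$ does not depend on the choice of $m$. For fixed $m$, the series $\Ga$ does not depend on $S''$. So we may take $S''=\emptyset$ and $m$ minimal. Order the signed labels by
\begin{equation}\label{eq:order}
1\prec 2\prec\cdots\prec n\prec -n\prec\cdots\prec-1.
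\end{equation}
With $x_{-v}=-x_v$, the hyperplanes are $x_u-x_v\in S$ for $u\prec v$, $u\neq-v$. Fix the signs of the coordinates of a bulk configuration. Only the equations between signed labels $u,v$ with $x_u,x_v>0$ matter, and these form the type $A$ arrangement. There are $2^n$ choices of signs, so $\Ga$ is obtained from the series $\Ga$ of \cite[Theorem 6.3]{Ber} by replacing $t$ with $2t$. The last statement follows from Corollary \ref{cor:algebraic}.
\end{proof}

\subsection{Transitive sets in type $C$.}
Following \cite{Ber}, a set $S$ is \emph{transitive} if for all $s,s'\notin S$ we have $s+s'\notin S$ when $ss'>0$, and $\pm(s-s')\notin S$ when $s>0\geq s'$. For such sets, all the series in \eqref{eq:GF} are elementary in type $C$. Let
$$D_+=\{0\leq d\leq m~|~-d\notin S\},\qquad D_-=\{1\leq d\leq m~|~d\notin S\}.$$
Let $\mu=\sum_{d\in D_+}X^d$, and let $\mu_\eps$ be the sum of $X^{\lceil(d+m)/2\rceil}$ over the elements $d\in D_+$ congruent to $\eps$ modulo $2$. Define $\nu$ and $\nu_\eps$ from $D_-$ in the same way.

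\begin{prop}
Let $S$ be transitive, and let $E=e^{t(\mu-\nu)}$. For the arrangements $\mA_{C_n,S}$ and the weight $\delta$,
$$\Ga=X^{m+1}(1+E)\,\Theta,\qquad M_\eps=1+(\mu_\eps+\nu_\eps E)\,\Theta,\qquad\text{where}\quad\Theta=\frac{E-1}{\mu-\nu E^2}.$$
When $\mu=\nu$, the last expression stands for $t/(1-2t\mu)$.
\end{prop}

\begin{proof}
Given a mirror configuration, choose signed labels $v_1,\ldots,v_\ell$ with $x_{v_i}=p_i$. Take $v_i$ negative when $p_i=0$, and list ties in increasing order for \eqref{eq:order}. Along the sequence $-v_\ell,\ldots,-v_1,v_1,\ldots,v_\ell$ the coordinates are nondecreasing, and ties are in increasing order. By \cite[Lemma 3.11]{Ber}, transitivity implies that $x$ is on no hyperplane if and only if the gap at each ascent of this sequence is in $D_+$ and the gap at each descent is in $D_-$. The middle gap is $2p_1$, and the first half of the sequence repeats the conditions of the second half. The same description holds for bulk configurations, without the middle gap.

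A sum over signed permutations divided by $\ell!$ can be written as an integral over real labels $z_1,\ldots,z_\ell\in[-1,1]$, and the middle step is an ascent when $z_1>0$. Treat $\mu$ and $\nu$ as indeterminates. The series $\phi(z)$ counting the continuations of a first label $z$ satisfies $\phi(z)=1+t\mu\int_z^1\phi+t\nu\int_{-1}^z\phi$. Hence $\phi(z)=(\mu-\nu)E^{1-z}/(\mu-\nu E^2)$. This gives $t\int_0^1\phi=\Theta$ and $t\int_{-1}^0\phi=E\,\Theta$, and the formulas follow.
\end{proof}

\section{Proofs}\label{sec:proofs}
\subsection{Proof of Theorem \ref{thm:forests}.}
We cut $L/qL$ into half-open alcoves, in the manner of Athanasiadis \cite{Ath04} and Yoshinaga \cite{Yos}. We then show that $\mA_x$ depends only on the walls close to $x$, and we apply reciprocity to the other walls.

\begin{lemma}\label{lem:torus}
Let $q>mh$ be an integer. There is a bijection between $L/qL$ and the pairs $(\De,d)$, where $\De$ is a frame, $(\al,d_\al)$ is admissible for all $\al\in\De$, and $\sum_\al c_\al d_\al=q$. If $x$ corresponds to $(\De,d)$, then $J=\{\al\in\De~|~d_\al\leq m\}$ is a proper subset of $\De$, and $\mA_x=\mA(J,d)$.
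\end{lemma}

\begin{proof}
Fix $p\in V$ such that $0<\al(p)<1$ for all positive roots $\al$. A pair $(\al,d)$ is admissible if and only if $d>\al(p)$. For $x\in L$, no root takes an integer value at $(x-p)/q$. So this point is in an alcove, which we describe by a pair $(\De,e)$ as in (A1). Put $d_\al=\al(x)-qe_\al$. The inequalities defining the alcove say that all the pairs $(\al,d_\al)$ are admissible, and we have $\sum c_\al d_\al=q$.

Adding $q\lambda$ to $x$, with $\lambda\in L$, adds $\al(\lambda)$ to $e_\al$ and does not change $(\De,d)$. We thus get a map on $L/qL$. It is injective, because $\al(x)\equiv d_\al$ modulo $q$ and $\De$ contains a basis of the lattice dual to $L$. For surjectivity, take $(\De,d)$ and choose $e\in\ZZ^\De$ with $\sum c_\al e_\al=-1$. Then $\sum c_\al(d_\al+qe_\al)=0$, so some $x\in L$ satisfies $\al(x)=d_\al+qe_\al$ for all $\al\in\De$. This point is sent to $(\De,d)$.

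The set $J$ is proper because $q>mh$. The congruences $\al(x)\equiv d_\al$ give $\mA(J,d)\subseteq\mA_x$. Conversely, let $H_{\be,s}\in\mA_x$, and write $\be(x)=s+qf$. After changing the signs of $\be,s,f$ if necessary, we have $\be>f$ on the alcove. By (A2), $(\be,f)=\sum b_\al(\al,e_\al)$ with $b_\al\in\NN$, and therefore $s=\sum b_\al d_\al$. All the $d_\al$ are nonnegative and $s\leq m$, so $b_\al=0$ for $\al\notin J$. Hence $H_{\be,s}\in\mA(J,d)$.
\end{proof}

The next lemma is a form of Ehrhart reciprocity for a simplex. For a nonempty subset $C$ of a frame and $r\in\ZZ$, consider the integer solutions of $\sum_{\al\in C}c_\al d_\al=r$. Let $N^>_C(r)$ be the number of solutions with all $d_\al>m$, and let $N^\leq_C(r)$ be the number of solutions with all $d_\al\leq m$. Let $\rho$ be the least common multiple of the marks.

\begin{lemma}\label{lem:reciprocity}
The function $N_C=N^>_C+(-1)^{|C|-1}N^\leq_C$ is polynomial on each residue class of $\ZZ$ modulo $\rho$.
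\end{lemma}

\begin{proof}
Multiplying $\sum_rN^>_C(r)z^r$ or $(-1)^{|C|}\sum_rN^\leq_C(r)z^r$ by $\prod_{\al\in C}(1-z^{c_\al})$ gives the same monomial $\prod_{\al\in C}z^{(m+1)c_\al}$. So the two-sided series $\sum_{r\in\ZZ}N_C(r)z^r$ is annihilated by this product, and hence by its multiple $(1-z^\rho)^{|C|}$.
\end{proof}

We now prove the theorem. For $q\in\ZZ$, let
$$Q(q)=\sum_{\De}\ \sum_{J\subsetneq\De}\ \sum_{d}\ \om(\mA(J,d))\;N_{\De\setminus J}\Big(q-\sum_{\al\in J}c_\al d_\al\Big).$$
The last sum is over the finitely many $d\in\{0,\ldots,m\}^J$ for which all the pairs $(\al,d_\al)$ are admissible. By Lemma \ref{lem:reciprocity}, $Q$ is polynomial on each class modulo $\rho$.

If $q>mh$, the terms $N^\leq$ vanish, and Lemma \ref{lem:torus} gives $Q(q)=\sum_{x\in L/qL}\om(\mA_x)$. By \eqref{eq:ff}, $Q$ agrees with $P^\om_\mA$ at all large primes. By Dirichlet's theorem, it agrees with $P^\om_\mA$ on every class coprime to $\rho$.

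If $q=-k<0$, the terms $N^>$ vanish. The term $N^\leq_{\De\setminus J}$ counts the extensions of $d$ to a $k$-forest, and its sign is $(-1)^{|\De\setminus J|-1}=(-1)^{n-|J|}$. So $Q(-k)$ is the right-hand side of \eqref{eq:forests}. Taking $k=1$ and $\om=\delta$ gives the formula for $r_\mA$. \qed

\subsection{Proof of Theorem \ref{thm:GF}.}
We fold $\ZZ/q\ZZ$ onto a segment, as in the computations of \cite{Ath96,Ath99}, and decompose points into runs, as in \cite[Section 7]{Ber}. We omit $\bt$ from the notation.

\begin{lemma}\label{lem:tiling}
Fix $\nn\in\NN^N$. For all large primes $q$,
$$P^\om_{\mA(\nn)}(q)=\nn!\,[\bt^\nn X^{(q-1)/2}]\;\frac{M_0(X)M_1(X)}{1-X-\Ga(X)}.$$
\end{lemma}

\begin{proof}
We apply \eqref{eq:ff} to the lattice $\ZZ^{I(\nn)}$. Represent a point modulo $q$ by integers $x_u\in(-q/2,q/2)$, and let $p_u=|x_u|$. This is the distance from $x_u$ to $q\ZZ$. So a congruence $x_u\pm x_v\equiv s$ with $|s|\leq m$ forces $|p_u-p_v|\leq m$. Sort the positions, and cut the list at every gap larger than $m$. We call the pieces \emph{runs}. By multiplicativity, $\om(\mA_x)$ is the product of the weights of the runs.

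Call a run \emph{low} if it contains a position $p\leq m/2$, and \emph{high} if it contains a position $p\geq(q-m)/2$. There is at most one low run and at most one high run, and for large $q$ no run is both. We associate to each run a configuration of the same weight.
\begin{itemize}
\item In a run which is not high, we have $|x_u\pm x_v|<q-m$ for all $u,v$, including $u=v$. So the relevant congruences hold only if they are equalities. In particular, a low run is a $0$-mirror configuration of the same weight.
\item In a run which is neither low nor high, we also have $p_u+p_v>m$. So its weight depends only on the signs and on the differences of positions. Shifting the positions so that they start at $m+1$ gives a bulk configuration.
\item In a high run, replace $x_u$ by $x'_u=x_u-\sgn(x_u)q/2\in\ZZ+1/2$, which has position $q/2-p_u$. The integers $x'_u\pm x'_v$ are congruent to $x_u\pm x_v$. Their absolute values are less than $q-m$, because the run is not low. We obtain a $1$-mirror configuration.
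\end{itemize}

It remains to record where the runs are. Take a row of cells numbered $1,\ldots,(q-1)/2$, and let a position $p$ cover the integers from $p-\lfloor m/2\rfloor$ to $p+\lceil m/2\rceil$. Two positions cover disjoint sets if and only if they differ by more than $m$. A run sticks out of the row on the left if and only if it is low, and on the right if and only if it is high. In all three cases, the number of cells of the row covered by a run is the width of its configuration.

Points modulo $q$ are therefore in bijection with labeled tilings of the row of the following form. A tiling starts with an optional $0$-mirror configuration, continues with a sequence of empty cells and bulk configurations, and ends with an optional $1$-mirror configuration. Weights are unchanged by order-preserving relabeling within each kind. The product rule for labeled structures gives the result.
\end{proof}

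\begin{lemma}\label{lem:residue}
Let $F\in K[X][[\bt]]$ and $\nn\in\NN^N$. For all large $j$,
$$[\bt^\nn X^j]\;\frac{F(X)}{1-X-\Ga(X)}=[\bt^\nn]\;\frac{F(U)\,U^{-j-1}}{1+\partial_X\Ga(U)}.$$
\end{lemma}

\begin{proof}
Since $1=U+\Ga(U)$, we have $1-X-\Ga(X)=(U-X)D(X)$, where
$$D(X)=1+\frac{\Ga(X)-\Ga(U)}{X-U}.$$
The series $D$ belongs to $K[X][[\bt]]$ and equals $1$ at $\bt=0$, so it is invertible in this ring. Moreover $D(U)=1+\partial_X\Ga(U)$. Dividing $F/D$ by $U-X$ gives
$$\frac{F(X)}{1-X-\Ga(X)}=\frac{F(U)}{D(U)}\cdot\frac1{U-X}+B(X),\qquad B\in K[X][[\bt]].$$
The coefficient of $\bt^\nn$ in $B$ is a polynomial in $X$, so it does not contribute for large $j$.
\end{proof}

Apply Lemma \ref{lem:residue} with $F=M_0M_1$ and $j=(q-1)/2$. By Lemma \ref{lem:tiling}, the coefficients of $\bt^\nn$ on the two sides of \eqref{eq:GF} agree at all large primes $q$. Both are polynomials in $q$, because $U$ has constant term $1$. Hence they are equal. \qed

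\section{The range of algebraicity}\label{sec:range}
In this section we determine how far Corollary \ref{cor:algebraic} extends beyond root systems.

\subsection{Statement of the result.}
A \emph{symmetric family} is given by a finite list of real affine equations, in which each variable has a kind in $[N]$. We require the list to contain, for each kind, the equation $x=x'$ between two variables of that kind. The arrangement $\mA(\nn)$ is obtained by substituting distinct coordinates of the right kinds for the variables, in all possible ways. The series $R(\bt)$ is defined as in Section \ref{sec:GF}.

\begin{remark}
If an equation involves $k\geq3$ variables, then $R$ is not algebraic. Indeed, take disjoint sets $I_1,I_2,I_3$ of $n$ coordinates for the first three variables, and one coordinate for each other variable. Choose the coordinates outside $I_3$ generically, in any of the $n!^2$ orders within $I_1$ and $I_2$. Each coordinate of $I_3$ then has at least $n^2$ forbidden values. So there are at least $n!^2n^{2n}$ regions, whereas $\nn!\leq(3n+k)!$. Hence $R$ does not converge in any neighborhood of $0$.
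\end{remark}

We may thus restrict attention to equations with at most two variables. Let $G$ be a group of invertible affine maps of $\RR$. A \emph{$G$-family} is a symmetric family whose equations have the form $x=g(x')$ with $g\in G$, or $x=c$ with $c\in\RR$.

A series with rational coefficients is \emph{differentially algebraic} if its partial derivatives of all orders generate a field of finite transcendence degree over $\QQ$. Algebraic series and D-finite series have this property. A group is \emph{virtually cyclic} if it has a cyclic subgroup of finite index.

\begin{thm}\label{thm:range}
Let $G$ be a finitely generated group of affine maps of $\RR$.
\begin{enumerate}
\item If $G$ is virtually cyclic, then $R(\bt)$ is algebraic for every $G$-family.
\item Otherwise, there is a $G$-family for which $R(\bt)$ is not differentially algebraic.
\end{enumerate}
\end{thm}

Conjugating $G$ by an affine map does not affect the statement. We begin by sorting the groups.

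\begin{lemma}\label{lem:groups}
Up to conjugation, one of the following holds.
\begin{itemize}
\item[(a)] $G\subseteq\{x\mapsto\pm x+s~|~s\in\ZZ\}$.
\item[(b)] $G\subseteq\{x\mapsto\pm\lambda^jx~|~j\in\ZZ\}$ for some $\lambda>1$.
\item[(c)] $G$ contains two elements $\tau,g$ generating a group isomorphic to $\ZZ^2$.
\item[(d)] $G$ contains $\tau:x\mapsto x+1$ and $g:x\mapsto\lambda x$, for some rational $\lambda>1$.
\end{itemize}
The group $G$ is virtually cyclic in cases (a) and (b), and is not in cases (c) and (d).
\end{lemma}

\begin{proof}
Assume that (c) fails. Suppose first that $G$ contains no nontrivial translation. Then the slope embeds $G$ in $\RR^*$, so $G$ is abelian of rank at most $1$. The unique fixed point of any nontrivial element is fixed by all of $G$. This is case (b).

Otherwise we may assume that $x\mapsto x+1$ is in $G$. All translations in $G$ are then rational. So are all slopes, since conjugating $x\mapsto x+1$ by a map of slope $\lambda$ gives $x\mapsto x+\lambda$. If some slope is not $\pm1$, then some slope is larger than $1$, and moving the corresponding fixed point to $0$ gives (d). If all slopes are $\pm1$, the translations form a subgroup of index at most $2$. It is a finitely generated subgroup of $\QQ$, hence cyclic, and we get (a).

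The last statement is clear in cases (a), (b) and (c). In case (d), the translations by $\lambda^j$, $j\in\ZZ$, generate a subgroup which is not finitely generated. This is impossible in a virtually cyclic group.
\end{proof}

We will use the Euler characteristic with compact support. It defines a linear form on the span of the indicator functions of relatively open polyhedra, with value $(-1)^d$ on a polyhedron of dimension $d$. Its value on the complement of an arrangement $\mA$ in $\RR^n$ is $(-1)^nr_\mA$.

\subsection{Virtually cyclic groups.}
Consider case (a). An increasing homeomorphism of $[0,1/2]$ extends to a homeomorphism $f$ of $\RR$ commuting with all the maps $x\mapsto\pm x+s$. We can choose $f$ so that the finitely many constants $c$ of the family are sent to rational numbers. Applying $f$ to each coordinate preserves the hyperplanes $x_u=g(x_v)$, and sends $x_u=c$ to $x_u=f(c)$. So the numbers of regions do not change. After rescaling, we obtain a classical family to which Corollary \ref{cor:algebraic} applies.

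Consider case (b). Cut the complement of $\mA(\nn)$ according to the signs, in $\{-,0,+\}$, of the coordinates. No equation can hold between a zero coordinate and a nonzero one. On the nonzero coordinates, the change of variables $\xi=\log_\lambda|x|$ gives a symmetric family with $2N$ kinds $(a,\pm)$. Its equations have the form $\xi=\xi'+j$ with $j\in\ZZ$, or $\xi=c$. By case (a), its series $\widetilde R$ is algebraic. Adding Euler characteristics gives
$$R(-\bt)=Z(\bt)\,\widetilde R(-\bt,-\bt),$$
where $Z$ is the sum of $\bt^\nn/\nn!$ over those $\nn$ for which the origin is on no hyperplane of $\mA(\nn)$. Such tuples belong to $\{0,1\}^N$, so $Z$ is a polynomial. This proves part (1) of Theorem \ref{thm:range}.

\subsection{Other groups.}
A hyperplane forbids a relation between two coordinates. We first show that, by inclusion--exclusion, hyperplanes can also be used to require a relation.

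A \emph{rule system} consists of a point $c\in\RR$, a finite set $\Sigma\subset\RR$, and a finite set of \emph{colors}, each with a finite list of \emph{needs}. A \emph{particle} is a pair (color, point of $\RR$). One color, denoted by $O$, has the single need of being at the point $c$. The needs of the other colors are pairs $(f,C)$, where $f\in G$ and $C$ is a set of colors. In a set of particles, the need $(f,C)$ of a particle at $x$ is \emph{met} if another particle, with color in $C$, is at $f^{-1}(x)$. A \emph{pattern} is a finite set of particles, none of them at a point of $\Sigma$, in which all needs are met.

\begin{lemma}\label{lem:simulation}
Suppose that a rule system has finitely many patterns of each size. Let $\Pi$ be the generating function of its patterns, with a variable $s_\kappa$ for each color $\kappa$. Then $\Pi$ is obtained from the series $R$ of a $G$-family by a linear substitution of the variables.
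\end{lemma}

\begin{proof}
Take one kind $(\kappa,T)$ for each color $\kappa$ and each subset $T$ of its needs. Take the hyperplanes
\begin{itemize}
\item[(i)] $x_u=x_v$, if $u\neq v$ have the same color;
\item[(ii)] $x_u=z$, for $z\in\Sigma$;
\item[(iii)] $x_u=c$, if $u$ has kind $(O,T)$ with $T\neq\emptyset$;
\item[(iv)] $x_u=f(x_v)$, if $u$ has kind $(\kappa,T)$ with $(f,C)\in T$, and $v\neq u$ has its color in $C$.
\end{itemize}
This defines a $G$-family.

Fix $n$ coordinates and their colors. Each choice $\mathbf T=(T_u)$ of subsets of needs gives an arrangement $\mA_{\mathbf T}$ in $\RR^n$. A point $x$ is in its complement if and only if it avoids the hyperplanes (i) and (ii), and each $T_u$ consists of needs which are not met at $x$. Sum the indicator functions of these complements with the signs $(-1)^{\sum|T_u|}$. The result is the indicator function of the set of points which are labeled patterns. This set is finite, so taking Euler characteristics shows that its cardinality is
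$$(-1)^n\sum_{\mathbf T}(-1)^{\sum|T_u|}\,r_{\mA_{\mathbf T}}.$$
A pattern with $n_\kappa$ particles of color $\kappa$ has $\prod_\kappa n_\kappa!$ labelings. Therefore the substitution $t_{(\kappa,T)}=(-1)^{|T|+1}s_\kappa$ turns $R$ into $\Pi$.
\end{proof}

Differential algebraicity is preserved by linear substitutions and by extracting coefficients in some of the variables. Indeed, the derivatives of the new series lie in a homomorphic image of the algebra generated by the derivatives of the old one. So it suffices to find rule systems for which $\Pi$ is not differentially algebraic.

Our test looks at poles of coefficients, in the spirit of Guttmann and Enting \cite{GE}. The recurrence in its proof goes back to Hurwitz \cite{Hur}.

\begin{lemma}\label{lem:poles}
Let $F=\sum_kf_k(u)v^k\in\QQ[[u,v]]$ be differentially algebraic, with all the $f_k$ rational. Then the poles of the $f_k$ have bounded degree over $\QQ$. In particular, only finitely many roots of unity occur among them.
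\end{lemma}

\begin{proof}
Let $\theta=v\,\partial_v$. For some $d$, there is a nonzero polynomial $Q$ over $\QQ$ such that $Q(F,\theta F,\ldots,\theta^dF)=0$. Choose $Q$ of minimal total degree, and let $Q_0,\ldots,Q_d$ be its partial derivatives evaluated at $(F,\ldots,\theta^dF)$. By minimality they are not all zero. Let $e$ be the least of their orders in $v$. Then $\Lambda(k)=\sum_ik^i[v^e]Q_i$ is a nonzero polynomial in $k$ over $\QQ(u)$.

Let $F_k=\sum_{j<k}f_jv^j$. Taylor's formula gives
$$Q(F_k,\ldots,\theta^dF_k)=-\sum_iQ_i\,\theta^i(F-F_k)+O(v^{2k}).$$
For $k>e$, the coefficient of $v^{k+e}$ shows that $\Lambda(k)f_k$ is a polynomial over $\QQ$ in $f_0,\ldots,f_{k-1}$. For large $k$ we have $\Lambda(k)\neq0$, so each pole of $f_k$ is a pole of an earlier coefficient or a zero of $\Lambda(k)$. The numerator of $\Lambda(k)\in\QQ(u)$ has bounded degree.
\end{proof}

We now prove part (2) of Theorem \ref{thm:range}. Let $\tau,g$ be as in case (c) or (d) of Lemma \ref{lem:groups}. Let $\Sigma$ be the set of their fixed points. These two maps have infinite order, so they have no other periodic points. Since $G$ is countable, we can choose $c\in\RR$ with trivial stabilizer in $G$. The orbit of $c$ avoids $\Sigma$.

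In both cases we use the color $O$, a color $A$ with the need $(\tau,\{O,A\})$, and a color $B$ with the need $(g,\{O,B\})$. Start from a particle of color $A$ in a pattern, and follow the needs. The points visited are distinct, so we must end at the particle $(O,c)$. Hence the particles of color $A$ occupy an initial segment of $\tau c,\tau^2c,\ldots$, and those of color $B$ occupy an initial segment of $gc,g^2c,\ldots$. In the two systems below, the same argument leads from every particle to $(O,c)$. So there are finitely many patterns of each size.

\smallskip
\noindent\emph{Case (c).} Add a color $Y$ with the two needs $(\tau,\{B,Y\})$ and $(g,\{A,Y\})$. Following the first need shows that each particle of color $Y$ is at a point $\tau^ig^jc$ with $i,j\geq1$. The needs then say exactly that the pairs $(i,j)$ for which $\tau^ig^jc$ is occupied form a Young diagram in $\NN^2$. The colors are determined by the diagram. Setting $s_A=s_Y=u$ and $s_O=s_B=v$, and grouping diagrams by their number of rows, turns $\Pi$ into
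$$\sum_{k\geq0}\frac{v^k}{(1-u)(1-u^2)\cdots(1-u^k)}.$$
By Lemma \ref{lem:poles}, this series is not differentially algebraic.

\smallskip
\noindent\emph{Case (d).} Add five colors, with the following needs:
\begin{gather*}
E_1:(\mathrm{id},\{A\}),\qquad B':(g,\{E_1,B'\}),\qquad E_2:(\mathrm{id},\{B\}),\qquad A':(\tau,\{E_2,A'\}),\\
E_3:(\mathrm{id},\{A'\})\text{ and }(\mathrm{id},\{B'\}).
\end{gather*}
Consider a pattern with exactly one particle of each of the colors $O,E_1,E_2,E_3$. Then $E_1$ is at a point $\tau^jc$ and $E_2$ is at a point $g^kc$. The particles of color $B'$ form a chain starting from $E_1$, and those of color $A'$ form a chain starting from $E_2$. The particle $E_3$ is at a common point $g^{k'}\tau^jc=\tau^lg^kc$ of these two chains. Here $j,k,k',l\geq1$.

Since $c$ has trivial stabilizer, this equality means that $k'=k$ and $l=\lambda^kj$. Write $\lambda=p/r$ in lowest terms. The solutions are $j=ir^k$ and $l=ip^k$, with $i,k\geq1$. The chains of colors $A,A',B,B'$ have arbitrary lengths at least $j,l,k,k$ respectively. Extract the coefficient of $s_Os_{E_1}s_{E_2}s_{E_3}$ in $\Pi$, and set $s_A=s_{A'}=u$ and $s_B=s_{B'}=v$. We obtain
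$$\frac1{(1-u)^2(1-v)^2}\sum_{k\geq1}v^{2k}\frac{u^{p^k+r^k}}{1-u^{p^k+r^k}}.$$
The integers $p^k+r^k$ are strictly increasing, so the coefficient of $v^{2k}$ has poles at the primitive roots of unity of order $p^k+r^k$. By Lemma \ref{lem:poles}, this series is not differentially algebraic.

In both cases Lemma \ref{lem:simulation} provides the required $G$-family. This completes the proof of Theorem \ref{thm:range}. \qed

\section{Concluding remarks}\label{sec:conclusion}
Like the theorem that they extend, Theorems \ref{thm:forests} and \ref{thm:GF} involve signs, and we have not given a bijection for regions. In Example \ref{exp:intro}, the two mirror factors have negative coefficients although the whole series is positive. This suggests the following question.

\begin{question}
Under the hypotheses of Corollary \ref{cor:algebraic}, is $R(\bt)$ always the generating function of an unambiguous context-free language?
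\end{question}

The proof of Theorem \ref{thm:range}(2) uses several kinds of coordinates, in order to give opposite signs to their variables.

\begin{question}
Does Theorem \ref{thm:range}(2) hold for families with only one kind of coordinate?
\end{question}

\end{document}
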